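\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}

\title{Semisimple twists of strongly graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the twisting problem for rings which are strongly graded by a finite group and whose identity component is an arbitrary semisimple ring. If this component is simple, with centre $K$ of characteristic $p$, then some cocycle twist of the ring is semisimple precisely when two conditions hold. The part graded by the commutator subgroup of the kernel of the action on $K$ must be semisimple, and the $p$-rank of the inner subgroup must not exceed the degree of imperfection of $K$. A solution was known for identity components which are finitely generated over their centres. More generally, we compute the least homological complexity of a twist. We also decide when a semisimple deformation of the cocycle exists, and find the least number of parameters it requires.
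\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The converse of Maschke's theorem fails for twisted group algebras. If $K$ is a field of characteristic $p$ and $a\in K\setminus K^p$, then the field $K(a^{1/p})$ is a twisted group algebra of the group of order $p$. Thus the radical of a graded ring can sometimes be removed by altering the multiplication by a central $2$-cocycle. The \emph{twisting problem} asks when this is possible.

The problem was raised by Aljadeff and Robinson \cite{AR} for a finite group acting on a field. They found necessary conditions and proved them sufficient in many cases, including that of $p$-groups. Aljadeff, Ginosar and del R\'{\i}o \cite{AGR} characterized the semisimple strongly graded rings and posed the problem for an arbitrary semisimple identity component. For identity components which are finitely generated over their centres, a solution was obtained by Aljadeff, Ginosar and Magid \cite{AGM}, who applied it to the existence of semisimple deformations in several parameters. They also gave an example showing that their criterion is no longer sufficient without the finiteness hypothesis. As far as we know, the general case has remained open.

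In this paper we settle the general case, together with a quantitative form of the question. Let $R$ be strongly graded by a finite group $G$, and suppose for the moment that $R_1$ is simple artinian, with centre $K$ of characteristic $p$. Let $N$ be the kernel of the action of $G$ on $K$, and let $H\leq N$ consist of those $g$ for which the bimodule $R_g$ is isomorphic to $R_1$. We measure the failure of semisimplicity by the complexity $\cx$, that is, by the rate of growth of minimal projective resolutions. Our result is the formula
\begin{equation}\label{eq:main}
\min_{\beta}\ \cx(R^\beta)=\max\{\cx(R_{N'}),\ r_p(H)-d(K)\}.
\end{equation}
Here $R^\beta$ runs over the twists of $R$, $N'$ is the commutator subgroup of $N$, $r_p$ is the $p$-rank and $d(K)$ is the degree of imperfection. The twisting problem is the question of when the left-hand side vanishes. The positive values in \eqref{eq:main} seem not to have been determined before, even when $R_1$ is a field.

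Section~\ref{sec:twists} reduces the computation of complexity, first to a corner of $R$ with simple identity component, and then to a twisted group algebra of $H$. For semisimplicity these reductions are known (see \cite{AGR} and \cite{Passman}). In Section~\ref{sec:diff} we attach to a cocycle a family of linear maps with values in the differentials of $K$, and we express the complexity through their kernels. This combines the criterion by $p$-independence used in \cite{AR} with a theorem of Alperin and Evens \cite{AE}. The main step is Lemma~\ref{lem:step} in Section~\ref{sec:cocycles}: a suitable corestricted cocycle raises the rank of one of these maps and lowers the rank of none of them. From it we deduce in Section~\ref{sec:main} the general form of \eqref{eq:main} (Theorem~\ref{thm:main}) and the solution of the twisting problem (Corollary~\ref{cor:twisting}). Section~\ref{sec:def} treats deformations. Finally, Section~\ref{sec:ex} shows that the ring $R_1$, the groups $H\leq N\leq G$ and the action on $K$ do not suffice to determine the answer.

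Throughout, $G$ is a finite group, rings are unital, modules are left modules, and semisimple means semisimple artinian. Cocycles are normalized. The Jacobson radical is denoted by $J$. For a finite group $X$, we write $X'$ for its commutator subgroup and $r_p(X)$ for the largest rank of an elementary abelian $p$-subgroup of $X$.

\section{Strongly graded rings and their twists}\label{sec:twists}

Let $R=\bigoplus_{g\in G}R_g$ be strongly graded, so that $R_gR_h=R_{gh}$ for all $g,h\in G$. We always assume that $B=R_1$ is semisimple, and we denote its centre by $Z$. For $X\subseteq G$ put $R_X=\bigoplus_{g\in X}R_g$. Each $R_g$ is an invertible $B$-bimodule, and multiplication gives isomorphisms $R_g\otimes_BR_h\cong R_{gh}$ \cite{Dade}. In particular, $R$ is artinian.

The group $G$ acts on the centralizer $C$ of $B$ in $R$ by the Miyashita action \cite{Miyashita}. Namely, write $1=\sum a_ib_i$ with $a_i\in R_g$ and $b_i\in R_{g^{-1}}$, and put $g(c)=\sum a_icb_i$. This is the unique element satisfying
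\begin{equation}\label{eq:action}
rc=g(c)r\qquad\text{for all } r\in R_g.
\end{equation}
The action is by ring automorphisms and preserves $Z$.

\begin{defn}
For $\beta\in Z^2(G,Z^*)$, the \emph{twist} $R^\beta$ is the graded additive group $R$ with the product
\[
r*s=\beta(g,h)rs,\qquad r\in R_g,\ s\in R_h.
\]
\end{defn}

By \eqref{eq:action}, associativity of this product is the cocycle identity. The ring $R^\beta$ is strongly graded, and its graded isomorphism class depends only on the cohomology class of $\beta$.

\begin{rem}
Up to graded isomorphism, the twists of $R$ are exactly the strongly graded rings with identity component $B$ which induce the same homomorphism $G\to\operatorname{Pic}(B)$ as $R$. Indeed, two bimodule isomorphisms $R_g\otimes_BR_h\to R_{gh}$ differ by a unit of $Z$. In particular, the twists of a crossed product are the crossed products with the same outer action.
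\end{rem}

\begin{defn}
The \emph{complexity} $\cx(M)$ of a finitely generated module $M$ over an artinian ring $\Lambda$ is the least integer $c\geq0$ such that $M$ has a resolution $P_\bullet$ by finitely generated projectives with $\operatorname{length}(P_n)=O(n^{c-1})$. It is $\infty$ if there is no such integer. We put $\cx(\Lambda)=\sup_M\cx(M)$.
\end{defn}

The complexity of a module can be read off from its minimal resolution. That of a ring is a Morita invariant and, by the horseshoe lemma, equals the complexity of the $\Lambda$-module $\Lambda/J(\Lambda)$. It vanishes if and only if $\Lambda$ has finite global dimension.

The group $G$ permutes the primitive idempotents of $Z$. Let $e$ be one of them, $G_e$ its stabilizer, and $K_e$ the field $Ze$. By \eqref{eq:action} we have $eR_ge=e\,g(e)R_g$. Hence $eRe=\bigoplus_{g\in G_e}eR_g$ is strongly $G_e$-graded, and its identity component $eB$ is simple.

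\begin{prop}\label{prop:corner}
Let $e$ run over representatives of the $G$-orbits of primitive idempotents of $Z$. For $\beta\in Z^2(G,Z^*)$, let $\beta_e$ be the restriction of $e\beta$ to $G_e$. Then:
\begin{enumerate}
\item $R^\beta$ is Morita equivalent to $\prod_e(eRe)^{\beta_e}$.
\item The map $\beta\mapsto(\beta_e)_e$ induces an isomorphism
\[
H^2(G,Z^*)\cong\prod_eH^2(G_e,K_e^*).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The sum $f$ of the orbit of $e$ is central in $R$ by \eqref{eq:action}. Since $R_geR_{g^{-1}}=g(e)B$, we have $ReR=fR$, so $fR$ is Morita equivalent to $eRe$. Applying this to $R^\beta$, whose corner at $e$ is $(eRe)^{\beta_e}$, we get (1). The $G$-module $(fZ)^*$ is coinduced from the $G_e$-module $K_e^*$, so (2) is Shapiro's lemma.
\end{proof}

Suppose now that $B$ is simple, with centre $K$. Let $N$ be the kernel of the action of $G$ on $K$, and call
\[
H=\{g\in G: R_g\cong B\text{ as }B\text{-bimodules}\}
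\]
the \emph{inner subgroup}. We write $K^\alpha H$ for the twisted group algebra with basis $\{u_h\}_{h\in H}$ and products $u_gu_h=\alpha(g,h)u_{gh}$.

\begin{prop}\label{prop:centralizer}
Let $B$ be simple. Then:
\begin{enumerate}
\item $H\leq N$, and $C=K^\alpha H$ for some $\alpha\in Z^2(H,K^*)$.
\item $J(R)=RJ(C)$ and $\cx(R)=\cx(C)$.
\item $R$ is semisimple if and only if $\cx(R)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $R_g$ is a simple bimodule, since it is invertible and $B$ is simple. The subring $C$ is graded. If $0\neq u\in C\cap R_g$, then $R_g=Bu=uB$, so $uR_{g^{-1}}=R_{g^{-1}}u=B$ and $u$ is a unit. Thus $C\cap R_g\neq0$ exactly when $g\in H$, and then $C\cap R_g=Ku_g$ for a unit $u_g$. As $u_g$ commutes with $K$, we obtain (1).

We have $R_g\cong R_h$ if and only if $g^{-1}h\in H$. So the isotypic components of the semisimple $B$-bimodule $R$ are the $R_{gH}$. An ideal $I$ of $R$ is therefore the sum of the bimodules
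\[
I\cap R_{gH}=R_gR_{g^{-1}}(I\cap R_{gH})\subseteq R_g(I\cap R_H).
\]
Moreover, $I\cap R_H$ is a sum of bimodules isomorphic to $B$, and each of them is generated by an element of $C$. Hence $I=R(I\cap C)$. Since $J(R)\cap C$ is a nilpotent ideal of $C$, this gives $J(R)\subseteq RJ(C)$. Conversely, $J(C)$ is $G$-invariant, so $RJ(C)=J(C)R$ is a nilpotent ideal by \eqref{eq:action}. Thus $J(R)=RJ(C)$.

As a right $C$-module, $R_{gH}\cong R_g\otimes_KC$, so $R$ is free over $C$. It follows that $R\otimes_C-$ carries the minimal projective resolution of $C/J(C)$ to that of $R/J(R)$. There are only finitely many indecomposable projective $C$-modules, and none is sent to zero. So the lengths in the two resolutions have the same rate of growth, which proves (2).

Finally, $C$ is a Frobenius algebra, so it has finite global dimension only if it is semisimple. Now (3) follows from (2).
\end{proof}

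By Proposition~\ref{prop:corner}, statement (3) holds for every semisimple $B$.

\begin{rem}\label{rem:change}
Passing from $R$ to $R^\beta$ leaves $K$, $N$ and $H$ unchanged and replaces $\alpha$ by $\alpha\beta$, where $\beta$ is restricted to $H$. Passing from $R$ to $R_X$, for a subgroup $X$, replaces $C$ by $K^\alpha(H\cap X)$. If $K$ has characteristic zero, then all these rings are semisimple by Maschke's theorem.
\end{rem}

\section{Twisted group algebras and differentials}\label{sec:diff}

Let $K$ be a field of characteristic $p>0$, and let $\Omega_K$ be its space of K\"ahler differentials over $\mathbb F_p$. Elements $a_1,\dots,a_s\in K$ are \emph{$p$-independent} if $[K^p(a_1,\dots,a_s):K^p]=p^s$. This holds if and only if $da_1,\dots,da_s$ are linearly independent over $K$ \cite[\S26]{Matsumura}. The \emph{degree of imperfection} $d(K)\in\{0,1,\dots,\infty\}$ is the dimension of $\Omega_K$. In this section all groups act trivially on $K$.

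\begin{lem}\label{lem:commutator}
Let $X$ be a finite group and $Q$ a $p$-subgroup of $X'$. Then the restriction map $H^2(X,K^*)\to H^2(Q,K^*)$ is trivial.
\end{lem}

\begin{proof}
In the universal coefficient sequence
\[
0\to\Ext(X/X',K^*)\to H^2(X,K^*)\to\Hom(H_2(X,\mathbb Z),K^*)\to0,
\]
the classes coming from the left are inflated from $X/X'$. The group on the right has finite exponent prime to $p$, because $K^*$ has no $p$-torsion. So the restriction of any class to $Q$ is killed by an integer prime to $p$. It is also killed by $|Q|$.
\end{proof}

Let $H$ be a finite group, $\alpha\in Z^2(H,K^*)$, and $E\leq H$ an elementary abelian $p$-subgroup. The commutators of the $u_g$, $g\in E$, define a bimultiplicative map $E\times E\to K^*$. Its values are $p$-th roots of unity, so $K^\alpha E$ is commutative. For $g\in E$ put
\begin{equation}\label{eq:power}
a_g=u_g^p=\prod_{i=1}^{p-1}\alpha(g^i,g)\in K^*.
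\end{equation}
Then $a_ga_h=\alpha(g,h)^pa_{gh}$, so $g\mapsto da_g/a_g$ is a homomorphism.

\begin{defn}
We denote by $\omega_{\alpha,E}:K\otimes_{\mathbb F_p}E\to\Omega_K$ the $K$-linear map which sends $1\otimes g$ to $da_g/a_g$.
\end{defn}

Rescaling $u_g$ multiplies $a_g$ by a $p$-th power, so $\omega_{\alpha,E}$ depends only on the class of $\alpha$ in $H^2(E,K^*)$. By \eqref{eq:power}, we have $\omega_{\alpha\beta,E}=\omega_{\alpha,E}+\omega_{\beta,E}$.

\begin{lem}\label{lem:elementary}
$\cx(K^\alpha E)=\dim_K\ker\omega_{\alpha,E}$.
\end{lem}

\begin{proof}
Order a basis $g_1,\dots,g_r$ of $E$ so that the images of $g_1,\dots,g_s$ form a basis of $\im\omega_{\alpha,E}$. Writing $a_i=a_{g_i}$, we have
\[
K^\alpha E\cong K[X_1,\dots,X_r]/(X_1^p-a_1,\dots,X_r^p-a_r).
\]
As $a_1,\dots,a_s$ are $p$-independent, the first $s$ variables generate a field extension $L$ of $K$. For $j>s$ we have $a_j\in K^p(a_1,\dots,a_s)=L^p$, say $a_j=b_j^p$. The substitution $Y_{j-s}=X_j-b_j$ gives
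\[
K^\alpha E\cong L[Y_1,\dots,Y_c]/(Y_1^p,\dots,Y_c^p),\qquad c=r-s.
\]
If $c=0$, this is a field. Otherwise the minimal resolution of the simple module $L$ is a tensor product of $c$ periodic resolutions, and its $n$-th term has rank $\binom{n+c-1}{c-1}$.
\end{proof}

We shall use the theorem of Alperin and Evens \cite{AE}: if $F$ is a field of characteristic $p$ and $X$ is a finite group, then the complexity of a finitely generated $FX$-module is the maximum of the complexities of its restrictions to the elementary abelian $p$-subgroups of $X$.

\begin{prop}\label{prop:cx}
With $E$ running over the elementary abelian $p$-subgroups of $H$,
\[
\cx(K^\alpha H)=\max_E\ \dim_K\ker\omega_{\alpha,E}.
\]
\end{prop}

\begin{proof}
The algebra $K^\alpha H$ is free over $K^\alpha E$, and every $K^\alpha E$-module is a direct summand of the restriction of the module induced from it. Hence $\cx(K^\alpha E)\leq\cx(K^\alpha H)$.

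For the opposite bound, let $F$ be an algebraic closure of $K$. Extending scalars to $F$ does not change the complexity of a module $M$ over a finite dimensional $K$-algebra $\Lambda$. Indeed, resolutions extend, so the complexity cannot increase. It cannot decrease either, because it is the rate of growth of $\dim\Ext^n_\Lambda(M,\Lambda/J(\Lambda))$, and these dimensions are unchanged by the extension.

Since $F^*$ is divisible and uniquely $p$-divisible, we can rescale the $u_h$ in $F^\alpha H$ so that the cocycle takes values in the group $\mu_m$ of $m$-th roots of unity, with $p\nmid m$. Then $X=\{\zeta u_h:\zeta\in\mu_m,\ h\in H\}$ is a finite group, and $F^\alpha H$ is a direct factor of $FX$. An elementary abelian $p$-subgroup $\widetilde E$ of $X$ maps isomorphically onto a subgroup $E$ of $H$, and $F\widetilde E$ maps isomorphically onto $F^\alpha E$. The theorem of Alperin and Evens, applied to $F\otimes_KM$, now gives $\cx(M)\leq\max_E\cx(K^\alpha E)$ for every finitely generated $K^\alpha H$-module $M$. It remains to use Lemma~\ref{lem:elementary}.
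\end{proof}

\section{Corestricted cocycles}\label{sec:cocycles}

Let $G$ act on a field $K$ of characteristic $p>0$, with kernel $N$ and fixed field $K^G$. Take $\chi\in\Hom(N,\QZ)$ and $x\in K^*$, and let $\tilde\chi(g)\in[0,1)$ represent $\chi(g)$. The cocycle
\[
(g,h)\longmapsto x^{\tilde\chi(g)+\tilde\chi(h)-\tilde\chi(gh)}
\]
defines a class $[\chi,x]\in H^2(N,K^*)$. We let $\beta(\chi,x)\in Z^2(G,K^*)$ represent its corestriction to $G$.

For an elementary abelian $p$-subgroup $E\leq N$, let $\chi_E:K\otimes E\to K$ be the linear form which extends the homomorphism $g\mapsto p\tilde\chi(g)\bmod p$. For the cocycle above, \eqref{eq:power} gives $a_g=x^{p\tilde\chi(g)}$. So the associated linear map is $v\mapsto\chi_E(v)\,dx/x$.

Since $N$ is normal, the restriction of $\beta(\chi,x)$ to $N$ represents the product of the conjugates $[\gamma\chi,\gamma(x)]$, $\gamma\in G/N$, where $(\gamma\chi)(g)=\chi(\gamma^{-1}g\gamma)$ \cite[III.9.5]{Brown}. Therefore
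\begin{equation}\label{eq:cor}
\omega_{\beta(\chi,x),E}(v)=\sum_{\gamma\in G/N}(\gamma\chi)_E(v)\,\frac{d\gamma(x)}{\gamma(x)}.
\end{equation}

The differentials in \eqref{eq:cor} cannot be chosen independently of each other, as $d(K)$ may be much smaller than $|G/N|$. We control their sum by letting $x$ vary along a line through $1$.

\begin{lem}\label{lem:step}
Let $H\leq N$ and $\alpha\in Z^2(H,K^*)$, and let $K_0$ be a $G$-invariant subfield of $K$ on which $G/N$ acts faithfully. Suppose that an elementary abelian $p$-subgroup $E_0\leq H$ and an element $z\in K$ satisfy
\[
\ker\omega_{\alpha,E_0}\not\subseteq K\otimes(E_0\cap N'),\qquad dz\notin\im\omega_{\alpha,E_0}.
\]
Then there are $\chi\in\Hom(N,\QZ)$ and $c\in K_0$ with the following property. For all but finitely many $\tau\in(K^G)^p$, the cocycle $\beta=\beta(\chi,1+\tau c^pz)$ is defined and
\[
\rk\omega_{\alpha\beta,E}\geq\rk\omega_{\alpha,E}
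\]
for every elementary abelian $p$-subgroup $E\leq H$, with strict inequality for $E=E_0$.
\end{lem}

\begin{proof}
Choose $v_0\in\ker\omega_{\alpha,E_0}$ outside $K\otimes(E_0\cap N')$. The group $E_0/(E_0\cap N')$ embeds in $N/N'$, so each of its characters comes from a character of $N$. Hence there is $\chi$ with $\chi_{E_0}(v_0)\neq0$. Choose also a linear form $\lambda_0$ on $\Omega_K$ which vanishes on $\im\omega_{\alpha,E_0}$ and has $\lambda_0(dz)=1$. Put
\[
b_\gamma=(\gamma\chi)_{E_0}(v_0)\,\lambda_0(d\gamma(z)),\qquad\gamma\in G/N.
\]
Then $b_1\neq0$. The maps $c\mapsto\gamma(c)^p$ are distinct homomorphisms $K_0^*\to K^*$. By Dedekind's lemma there is $c\in K_0^*$ such that
\[
b:=\sum_{\gamma\in G/N}\gamma(c)^pb_\gamma\neq0.
\]

Let $y=c^pz$, so that $d\gamma(y)=\gamma(c)^p\,d\gamma(z)$. For an indeterminate $T$ and each $E$, define a $K(T)$-linear map $W_E(T):K(T)\otimes E\to K(T)\otimes_K\Omega_K$ by
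\[
W_E(T)(v)=\omega_{\alpha,E}(v)+\sum_{\gamma\in G/N}(\gamma\chi)_E(v)\,\frac{T}{1+T\gamma(y)}\,d\gamma(y).
\]
Only a finite dimensional subspace of $\Omega_K$ is involved. So $W_E(T)$ is given by a finite matrix of rational functions, and these are regular at $T=0$.

Any $\tau\in(K^G)^p$ is fixed by $G$ and has $d\tau=0$. Thus, by \eqref{eq:cor},
\[
W_E(\tau)=\omega_{\alpha\beta,E}\qquad\text{for }\beta=\beta(\chi,1+\tau y),
\]
whenever $1+\tau y\neq0$. For all but finitely many $\tau$, the rank of $W_E(\tau)$ equals that of $W_E(T)$. The latter is at least the rank of $W_E(0)=\omega_{\alpha,E}$. As there are finitely many $E$, it remains to show that $W_{E_0}(T)$ has rank greater than $s=\rk\omega_{\alpha,E_0}$.

Choose $v_1,\dots,v_s\in K\otimes E_0$ and linear forms $\lambda_1,\dots,\lambda_s$ on $\Omega_K$ such that $\lambda_i(\omega_{\alpha,E_0}(v_j))=\delta_{ij}$ for $1\leq i,j\leq s$. Consider the matrix
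\[
\bigl(\lambda_i(W_{E_0}(T)v_j)\bigr)_{0\leq i,j\leq s}.
\]
At $T=0$ it is $\operatorname{diag}(0,1,\dots,1)$, and its $(0,0)$ entry is $bT$ modulo $T^2$. Its determinant is therefore $bT$ modulo $T^2$, which is nonzero.
\end{proof}

\section{The twisting problem}\label{sec:main}

We return to a strongly $G$-graded ring $R$ with an arbitrary semisimple identity component $B$. For a primitive idempotent $e$ of $Z$, let $N_e$ be the kernel of the action of $G_e$ on $K_e$, let $H_e\leq N_e$ be the inner subgroup of $eRe$, and put
\[
S_e=\bigoplus_{g\in N_e'}eR_g.
\]
Let $\mathcal E$ be a set of representatives of the $G$-orbits of those $e$ for which $K_e$ has positive characteristic $p_e$. A maximum over the empty set is taken to be $0$.

\begin{thm}\label{thm:main}
Let $R$ be a ring strongly graded by a finite group $G$, with $R_1$ semisimple. Then
\[
\min_{\beta\in Z^2(G,Z^*)}\cx(R^\beta)
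=\max_{e\in\mathcal E}\ \max\{\cx(S_e),\ r_{p_e}(H_e)-d(K_e)\}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:corner} and Remark~\ref{rem:change}, we may assume that $B$ is simple, with centre $K$ of characteristic $p>0$. We have to prove \eqref{eq:main}. Write $C=K^\alpha H$. Propositions~\ref{prop:centralizer} and~\ref{prop:cx} give
\begin{equation}\label{eq:two}
\begin{aligned}
\cx(R^\beta)&=\max_{E\leq H}\ \dim\ker\omega_{\alpha\beta,E},\\
\cx(R_{N'})&=\max_{E\leq H\cap N'}\dim\ker\omega_{\alpha,E},
\end{aligned}
\end{equation}
where $E$ always denotes an elementary abelian $p$-subgroup. By Lemma~\ref{lem:commutator}, applied to $N$, every $\beta$ satisfies
\begin{equation}\label{eq:rigid}
\omega_{\alpha\beta,E}=\omega_{\alpha,E}\qquad\text{for }E\leq H\cap N'.
\end{equation}
Hence $\cx(R^\beta)\geq\cx(R_{N'})$. Moreover, $\omega_{\alpha\beta,E}$ has rank at most $d(K)$, so $\cx(R^\beta)\geq r_p(H)-d(K)$.

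For the reverse inequality, choose $\beta$ so that the integer
\[
\sum_{E\leq H}\rk\omega_{\alpha\beta,E}
\]
is as large as possible. Fix $E$, and suppose first that $\omega_{\alpha\beta,E}$ is surjective. Then its kernel has dimension at most $r_p(H)-d(K)$.

Otherwise there is $z\in K$ with $dz\notin\im\omega_{\alpha\beta,E}$. In this case $K$ is imperfect, so $K$, $K^G$ and $(K^G)^p$ are infinite. By Lemma~\ref{lem:step}, applied to $\alpha\beta$ with $K_0=K$, the maximality of the sum forces
\[
\ker\omega_{\alpha\beta,E}\subseteq K\otimes(E\cap N').
\]
By \eqref{eq:rigid}, this kernel is then $\ker\omega_{\alpha,E\cap N'}$, whose dimension is at most $\cx(R_{N'})$. The result follows from \eqref{eq:two}.
\end{proof}

For the rings under consideration, complexity zero means semisimplicity. So we obtain:

\begin{cor}\label{cor:twisting}
Let $R$ be a ring strongly graded by a finite group, with $R_1$ semisimple. Then $R$ has a semisimple twist if and only if, for every $e\in\mathcal E$,
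\begin{enumerate}
\item the ring $S_e$ is semisimple, and
\item $r_{p_e}(H_e)\leq d(K_e)$.
\end{enumerate}
\end{cor}

\begin{rem}
Condition (1) concerns only finitely many elements of $K_e$. For each elementary abelian $p_e$-subgroup of $H_e\cap N_e'$, choose a basis $g_1,\dots,g_r$ and nonzero elements $u_i\in eR_{g_i}$ which centralize $eB$. By Proposition~\ref{prop:cx}, condition (1) says that $u_1^{p_e},\dots,u_r^{p_e}$ are always $p_e$-independent in $K_e$.
\end{rem}

Under a finiteness hypothesis on $B$, the first term in Theorem~\ref{thm:main} becomes a group-theoretic invariant. The last assertion below is the previously known case of the twisting problem; see \cite{AR} and \cite{AGM}.

\begin{cor}\label{cor:finite}
Suppose that $B$ is finitely generated as a module over its centre. Then $H_e=N_e$ for all $e$, and
\[
\min_\beta\ \cx(R^\beta)=\max_{e\in\mathcal E}\ \max\{r_{p_e}(H_e'),\ r_{p_e}(H_e)-d(K_e)\}.
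\]
In particular, $R$ has a semisimple twist if and only if $p_e\nmid|H_e'|$ and $r_{p_e}(H_e)\leq d(K_e)$ for every $e\in\mathcal E$.
\end{cor}

\begin{proof}
For $g\in N_e$, the bimodule $eR_g$ is a simple module over the simple artinian ring $eB\otimes_{K_e}(eB)^{\mathrm{op}}$. So it is isomorphic to $eB$, and $H_e=N_e$. By Lemma~\ref{lem:commutator}, the maps $\omega_{\alpha,E}$ vanish for $E\leq H_e'$. Thus $\cx(S_e)=r_{p_e}(H_e')$ by \eqref{eq:two}.
\end{proof}

\section{Semisimple deformations}\label{sec:def}

Let $n\geq1$, and let $t_1,\dots,t_n$ be central variables of degree $1\in G$. For a ring $A$, write $A^{(n)}=A((t_1))\cdots((t_n))$. The ring $R^{(n)}$ is strongly $G$-graded. Its identity component $B^{(n)}$ is semisimple, with centre $Z^{(n)}$. Let $U$ be the $G$-module formed by the series in $Z[[t_1,\dots,t_n]]$ with constant term $1$.

\begin{defn}
An \emph{$n$-parameter cocycle deformation} of $R$ is a ring $(R^{(n)})^\beta$ with $\beta\in Z^2(G,U)$.
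\end{defn}

Such a cocycle also twists $R[[t_1,\dots,t_n]]$, and the resulting ring reduces to $R$ modulo $t_1,\dots,t_n$. When $B$ is finitely generated over its centre, the existence of a semisimple deformation for some $n$ was characterized in \cite{AGM}. The next result applies to every $B$ and to each given $n$.

\begin{thm}\label{thm:def}
The least complexity of an $n$-parameter cocycle deformation of $R$ is
\[
\max_{e\in\mathcal E}\ \max\{\cx(S_e),\ r_{p_e}(H_e)-d(K_e)-n\}.
\]
Consequently, $R$ has a semisimple $n$-parameter cocycle deformation if and only if $S_e$ is semisimple and $n\geq r_{p_e}(H_e)-d(K_e)$ for every $e\in\mathcal E$.
\end{thm}

\begin{proof}
Shapiro's lemma applies to $U$ as it does to $Z^*$. So, as before, we may assume that $B$ is simple, with centre $K$ of characteristic $p>0$. Put $L=K^{(n)}$. The centralizer of $B^{(n)}$ in $R^{(n)}$ is $C^{(n)}=L^\alpha H$, and the kernel of the action of $G$ on $L$ is $N$.

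We have $K((t))^p=K^p((t^p))$. Comparing coefficients, we see that a $p$-basis of $K$ together with $t$ is $p$-independent in $K((t))$, and that it is a $p$-basis if $d(K)$ is finite. By induction, $d(L)=d(K)+n$, and the differentials of the elements of $K\cup\{t_1,\dots,t_n\}$ span a subspace of $\Omega_L$ of dimension $d(L)$. It also follows that the ranks of the maps $\omega_{\alpha,E}$ are the same over $K$ and over $L$. Hence $\cx((R^{(n)})_{N'})=\cx(R_{N'})$, and Theorem~\ref{thm:main} gives the asserted lower bound.

Now choose $\beta\in Z^2(G,U)$ which maximizes $\sum_E\rk\omega_{\alpha\beta,E}$, with ranks taken over $L$. If $\rk\omega_{\alpha\beta,E}=d(L)$, then the kernel of this map has dimension at most $r_p(H)-d(K)-n$.

Otherwise there is $z\in K\cup\{t_1,\dots,t_n\}$ with $dz\notin\im\omega_{\alpha\beta,E}$. For $c\in K$ and $m\geq1$, the element $x=1+t_1^{pm}c^pz$ lies in $U$. So $[\chi,x]$ and its corestriction can be formed with coefficients in $U$, and we may take $\beta(\chi,x)\in Z^2(G,U)$. Apply Lemma~\ref{lem:step} to the field $L$, its subfield $K_0=K$ and the infinitely many elements $\tau=t_1^{pm}$. By maximality, $\ker\omega_{\alpha\beta,E}\subseteq L\otimes(E\cap N')$. As in the proof of Theorem~\ref{thm:main}, this kernel has dimension at most $\cx(R_{N'})$, and \eqref{eq:two} gives the upper bound.
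\end{proof}

\section{Crossed products over division rings}\label{sec:ex}

It is known from \cite{AGM} that the criterion for finitely generated algebras does not extend to arbitrary semisimple rings. We finish by showing that the first condition of Corollary~\ref{cor:twisting} cannot be replaced by any condition on $B$, the groups $H\leq N\leq G$ and the action on the centre.

Let $H$ be a central subgroup of $G$, and let $L=K^\alpha H$ be a commutative twisted group algebra. Choose an epimorphism $\varphi:F\to G$ from a nonabelian free group, and give $F$ a two-sided invariant total order. Put $M=\varphi^{-1}(H)$. Let $R=L((F))$ be the Mal'cev--Neumann ring of series with well-ordered support and central coefficients in $L$. Recall that such a ring is a division ring when the coefficients form a field \cite[\S14]{Lam}.

We grade $R$ by $G$, giving the monomial $u_hf$ the degree $h\varphi(f)$. This is a ring grading because $H$ is central. Every component contains a unit $f\in F$, so $R$ is a crossed product.

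\begin{prop}\label{prop:example}
The identity component of $R$ is isomorphic to the division ring $K((M))$, and its centralizer in $R$ is $L$. In particular, its centre is $K$, the group $G$ acts trivially on $K$, and the inner subgroup is $H$.
\end{prop}

\begin{proof}
Since $M$ is free and $H$ is abelian, there is a homomorphism $\psi:M\to L^*$ with $\psi(m)\in K^*u_{\varphi(m)^{-1}}$ for all $m$. The map $\sum c_mm\mapsto\sum c_m\psi(m)m$ is an isomorphism $K((M))\to R_1$.

The subring $L$ is central in $R$. So a series which centralizes $R_1$ commutes with every $m\in M$. Conjugation by $m$ is then an order automorphism of its support, and this support is well ordered, so it is fixed pointwise. A subgroup of finite index in a nonabelian free group has trivial centralizer. Hence the series lies in $L$.
\end{proof}

Let $K$ have characteristic $p$, and let $X$ be a nonabelian group of order $p^3$. Take
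\[
G=X\times C_p,\qquad H=X'\times C_p,\qquad L=K[u,v]/(u^p-a,\ v^p-1),
\]
where $a\in K^*$ and the degrees of $u$ and $v$ generate $X'$ and $C_p$, respectively. The ring $R$ is never semisimple, as $v-1$ is central and nilpotent. Here $N=G$ and $H\cap N'=X'$. So $\cx(R_{N'})$ is $0$ if $a\notin K^p$, and $1$ if $a\in K^p$.

By Corollary~\ref{cor:twisting}, $R$ has a semisimple twist if and only if $a\notin K^p$ and $d(K)\geq2$. By Theorem~\ref{thm:def}, for $a\in K^p$ it has no semisimple cocycle deformation in any number of parameters. Yet, by Proposition~\ref{prop:example}, the division ring $R_1$, the groups $H\leq N\leq G$ and the action on $K$ do not depend on $a$.

\end{document}
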